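\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\wed}{{\textstyle\bigwedge}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

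\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Eigenschemes on flag varieties and powers of generic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the schemes of invariant subspaces and of invariant flags of a
nilpotent matrix whose Jordan blocks all have size $\ell$. Locally they are
defined by the entries of $X^\ell$, where $X$ is a generic square matrix or a
generic strictly upper triangular matrix. In the square case we find all
associated primes and their multiplicities: every Jordan type with blocks of
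size at most $\ell$ contributes one primary component. In the triangular case
we prove that the ideal is Cohen--Macaulay, for every $\ell$ and every size of
$X$. In particular, scheme-theoretic Springer fibers of rectangular Jordan type
are Cohen--Macaulay. The proof identifies their structure sheaves with fibers
of the associated graded sheaves of Hodge modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation}
An endomorphism $A$ of a complex vector space $V$ induces a vector field on
projective space. The zero scheme of this vector field is the
\emph{eigenscheme} of $A$. Abo, Eklund, Kahle, and Peterson \cite{AEKP}
decomposed it into primary components and showed that their dimensions and
degrees record the sizes and numbers of the Jordan blocks of~$A$.

The same endomorphism induces a vector field on every Grassmannian, whose zeros
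are the invariant subspaces. If $A$ is nilpotent, one also has the scheme of
flags that put $A$ in strictly triangular form. This is the
\emph{Springer fiber} of $A$. The underlying varieties have been studied for
fifty years, but much less is known about their natural equations. The ideals
are no longer binomial in any evident way, and even a single irreducible
component of a Springer fiber can be singular \cite{FM}.

We describe these schemes when all Jordan blocks of $A$ have one size $\ell$.
This case already involves every Jordan type, because each nilpotent matrix
occurs on an invariant subspace of such an $A$. Up to smooth factors, the
schemes in question are
\[
M_{k,\ell}=\{X\in\C^{k\times k} \mid X^\ell=0\}
\quad\text{and}\quad
T_{k,\ell}=\{X\in M_{k,\ell} \mid X \text{ strictly upper triangular}\},
\]
with the scheme structures given by the entries of $X^\ell$.

\subsection*{Results}
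Our first result concerns $M_{k,\ell}$. Theorem~\ref{thm:filtration} gives a
filtration of its coordinate ring in which each quotient is the coordinate ring
of the closure of a nilpotent conjugacy class. There is one quotient for each
way of writing $k$ as an ordered sum of $\ell$ non-negative integers. It
follows (Corollary~\ref{cor:primary}) that the primary components of
$M_{k,\ell}$ are indexed by \emph{all} partitions $\kappa$ of $k$ with
$\kappa_1\le\ell$. The component indexed by $\kappa$ is supported on the
closure of the matrices of Jordan type $\kappa$, and its multiplicity is
\begin{equation}\label{eq:mult}
m_\kappa=\frac{\ell!}{(\ell-\kappa_1)!\,(\kappa_1-\kappa_2)!\,
(\kappa_2-\kappa_3)!\cdots}.
\end{equation}
This determines the associated subvarieties, the multiplicities, and the
Hilbert polynomial of the eigenscheme on every Grassmannian
(Corollary~\ref{cor:grassmannian}).

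The triangular scheme behaves in the opposite way. Our main result,
Theorem~\ref{thm:main}, says that \emph{$T_{k,\ell}$ is Cohen--Macaulay for all
$k$ and $\ell$}, and that it is a flat degeneration of an affine space. Thus it
has no embedded components, although it has one irreducible component for each
standard tableau of shape $(\ell,\dots,\ell,k\bmod \ell)$. As a consequence, the
scheme-theoretic Springer fiber of this Jordan type is Cohen--Macaulay
(Corollary~\ref{cor:springer}). For $\ell=2$ we also find that the ideal of
$T_{k,2}$ is radical.

To prove the main result, we start from a sheaf that is known to be
Cohen--Macaulay and then find its equations. The sheaf is a fiber of the
associated graded of a Hodge module on the flag variety, twisted by the
fractional weight $(-1/\ell,-2/\ell,\dots)$. Vanishing theorems show that it is
the structure sheaf of a subscheme of the Springer fiber, and that this
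subscheme is cut out by linear forms in Pl\"ucker coordinates. The filtration
used for $M_{k,\ell}$ counts these linear forms, and the count shows that all
of them vanish on the whole Springer fiber.

We do not treat eigenschemes on Grassmannians for matrices with blocks of
unequal sizes, nor Springer fibers of Jordan types other than those above.

\subsection*{Nilpotent matrices in commutative algebra}
Weyman \cite{W1} found generators for the ideal of each nilpotent conjugacy
class, confirming a conjecture of Tanisaki \cite{Ta}. The ideal of $M_{k,\ell}$
becomes radical when the coefficients of the characteristic polynomial are
added to it. This was proved in \cite{W2} in characteristic zero and in
\cite{MWY} in general, and it answers a question from the theory of local
models \cite{PR}. Our first result describes the structure that is lost when
those coefficients are added. Reduced varieties of invariant subspaces are
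studied in \cite{HNSS}.

The closest earlier result in the triangular case that we know is due to Jia
and Li \cite[Theorem~1.4]{JL}. They show that the closure of the minimal
nilpotent class meets the strictly upper triangular matrices in a reduced
Cohen--Macaulay scheme. Perrin and Smirnov \cite{PS} proved that the individual
components of a Springer fiber are Cohen--Macaulay when $A^2=0$. Goldin and
Precup \cite{GP} study flat degenerations from diagonalizable to nilpotent
matrices for Hessenberg schemes over the minimal sheet. The products of
dimensions in Theorem~\ref{thm:flags} also occur in work on tensor products and
truncated Weyl modules \cite{CFS,KL}.

Several ideas in our proofs come from elsewhere. Lemma~\ref{lem:cells} adapts
Ginzburg's argument with a paving by cells \cite{Gi}. The basic vanishing
theorem for Hodge filtrations is due to Davis and Vilonen \cite{DV}.
Lemma~\ref{lem:swap}(iii) and Proposition~\ref{prop:cm} are modeled on the
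comparison of intertwining functors and the Cohen--Macaulay criterion of Davis
and Mason-Brown \cite[Sections~1.4 and~1.5]{DM}. We prove the versions that we
need.

\subsection*{Organization}
Section~\ref{sec:eigenschemes} defines the eigenschemes and relates them to
$M_{k,\ell}$ and $T_{k,\ell}$. Section~\ref{sec:square} treats $M_{k,\ell}$. In
Section~\ref{sec:hodge} we construct the Hodge modules and study their
cohomology. In Section~\ref{sec:triangular} we compute their equations and
prove the main result.

\section{Invariant subspaces and eigenschemes}\label{sec:eigenschemes}
In this section we fix notation and give local models for the schemes to be
studied. The ground field is $\C$, and $\ell\ge2$ is a fixed integer.

For a partition $\kappa$ of $k$, let $\kappa'$ be the conjugate partition and
let $O_\kappa$ be the class of nilpotent $k\times k$ matrices of Jordan type
$\kappa$. Let $\fp_\kappa\subseteq S=\C[x_{ij}\mid 1\le i,j\le k]$ be its
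ideal. We have $\dim O_\kappa=k^2-\sum_j(\kappa'_j)^2$, and
$\fp_\kappa\subseteq\fp_\nu$ if and only if $\nu\le\kappa$ in the dominance
order. We write $\mathbb S_\mu$ for the Schur functor of a partition $\mu$.

Let $\dim V=n$. It is convenient to work with quotients of $V$. Let $\Fl_k$ be
the variety of flags $V=K_0\supset K_1\supset\dots\supset K_k$ with
$\dim V/K_i=i$. The same letters denote the tautological bundles, and we put
$L_i=K_{i-1}/K_i$.

\begin{definition}
Let $A$ be an endomorphism of $V$. The \emph{$k$-th eigenscheme} $E_k(A)$ is the
subscheme of the Grassmannian of subspaces $K$ of codimension $k$ that is
defined by $AK\subseteq K$. If $A$ is nilpotent, then $F_k(A)\subseteq\Fl_k$ is
the subscheme defined by $AK_{i-1}\subseteq K_i$ for $1\le i\le k$.
\end{definition}

Thus $E_1(A)$ is the eigenscheme of the transpose of $A$ in the sense of
\cite{AEKP}, and $F_n(A)$ is the scheme-theoretic Springer fiber.

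\begin{notation}
From now on $V=(\C[t]/\langle t^\ell\rangle)^r$, so that $n=\ell r$, and $J$ is
multiplication by $t$. It has $r$ Jordan blocks of size $\ell$.
\end{notation}

\begin{proposition}\label{prop:local}
Let $U\subseteq M_{k,\ell}\times(\C^k)^r$ and
$U^+\subseteq T_{k,\ell}\times(\C^k)^r$ be the open subschemes of those
$(X,v_1,\dots,v_r)$ for which the vectors $X^iv_j$ span $\C^k$. Then $U$ is a
$\GL_k$-torsor over $E_k(J)$, and $U^+$ is a torsor over $F_k(J)$ for the group
$B_k$ of invertible upper triangular matrices.
\end{proposition}

\begin{proof}
A point of $E_k(J)$ with values in a ring $\Sigma$, together with a basis of the
quotient, is a surjection of $\Sigma[t]$-modules $V\otimes\Sigma\to\Sigma^k$,
where $t$ acts on $\Sigma^k$ by some matrix $X$. Surjectivity forces
$X^\ell=0$. The map is then given by the images $v_j$ of the $r$ generators of
$V$, and these only have to generate $\Sigma^k$. For $F_k(J)$, use bases
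adapted to the flag.
\end{proof}

The image of $U$ or $U^+$ in the first factor consists of the matrices with at
most $r$ Jordan blocks. In particular, these smooth maps are surjective when
$r\ge k$.

\begin{example}
For $k=1$ we have $M_{1,\ell}=\Spec\C[x]/\langle x^\ell\rangle$. Hence $E_1(J)$
is a structure of multiplicity $\ell$ on $\P^{r-1}$, as in \cite{AEKP}. For
$k=\ell=2$, the ideal $I$ of the entries of $X^2$ has the primary decomposition
\[
I=\langle\tr X,\det X\rangle\cap
\bigl(I+\langle x_{11},x_{12},x_{21},x_{22}\rangle^3\bigr).
\]
So $E_2(J)$ has an embedded component even though all blocks of $J$ have the
same size.
\end{example}

\begin{example}
The ideal of $T_{4,2}$ is generated by $x_{12}x_{23}$, $x_{23}x_{34}$, and
$x_{12}x_{24}+x_{13}x_{34}$. These are the maximal minors of
$\left(\begin{smallmatrix}x_{23}&x_{13}&-x_{24}\\0&x_{12}&x_{34}
\end{smallmatrix}\right)$, so $T_{4,2}$ is Cohen--Macaulay of codimension two.
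\end{example}

\section{Ideals of powers of a square matrix}\label{sec:square}
In this section we deform $X^\ell=0$ to an equation with distinct roots. We
filter the deformed ring by its irreducible components and show that the
filtration survives in the limit. Put
\[
p(t)=\prod_{j=1}^\ell(t-js),\qquad \Gamma=\C[s,t]/\langle p(t)\rangle .
\]

\subsection{A filtration of tensor powers}
Let $\Omega$ be the set of all $a\in\N^\ell$ with $a_1+\dots+a_\ell=k$, where
zero entries are allowed. For $a\in\Omega$, let $\kappa(a)$ be the partition
whose columns have lengths $a_1,\dots,a_\ell$ in some order, and let
\[
d(a)=\sum_{i<j}\max(a_i-a_j-1,\ a_j-a_i).
\]
A total order $\prec$ on $\Omega$ is \emph{admissible} if $a\prec b$ whenever
$\kappa(b)<\kappa(a)$, and whenever $\kappa(a)=\kappa(b)$ and $d(a)<d(b)$. The
first element of an admissible order is the unique $a^0$ with $d(a^0)=0$. It is
given by $a^0_j=\#\{i\le k\mid i\equiv j \bmod \ell\}$.

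Tensor powers of $\Gamma$ are taken over $\C[s]$, so that
\[
\Gamma^{\otimes k}=\C[s,y_1,\dots,y_k]/\langle p(y_1),\dots,p(y_k)\rangle.
\]
An element of this ring can be evaluated at a word
$w\in\{1,\dots,\ell\}^k$ by setting $y_i=w_is$. The \emph{content} of $w$ is the
element of $\Omega$ that counts its letters. The value of a symmetric
polynomial $c$ depends only on the content $a$, and we denote it by $c(a)$.

\begin{lemma}\label{lem:cells}
Fix an admissible order. There are homogeneous polynomials
$c_a\in\C[s,y_1,\dots,y_k]$ of degree $d(a)$, symmetric in the $y_i$, with
$c_{a^0}=1$ and the following properties.
\begin{itemize}
\item[(i)] $c_a(a)\ne0$, and $c_a(b)=0$ for $b\prec a$.
\item[(ii)] If $f\in\Gamma^{\otimes k}$ vanishes at all words whose content
precedes $a$, then $f\in\sum_{b\succeq a}c_b\Gamma^{\otimes k}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cQ$ be the projective variety of submodules of colength $k$ in
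$\Lambda_0=\C[[u]]^\ell$. Let $\cC$ be the variety of chains of submodules
$\Lambda_0\supset\Lambda_1\supset\dots\supset\Lambda_k$ with one-dimensional
quotients, and let $m:\cC\to\cQ$ send a chain to $\Lambda_k$. Let $\C^*$ act
with weight $j$ on the $j$-th basis vector. We write $H$ for equivariant
cohomology, with $H(\mathrm{pt})=\C[s]$.

The variety $\cC$ is a tower of projective bundles of the vector bundles
$\Lambda_i/u\Lambda_i$, and each of these has the same class in equivariant
$K$-theory as $\Lambda_0/u\Lambda_0$. Hence $H(\cC)=\Gamma^{\otimes k}$, with
$y_i=c_1(\Lambda_{i-1}/\Lambda_i)$. The fixed points of $\cC$ correspond to
words, and restriction to a fixed point is evaluation. The fixed points of
$\cQ$ are the modules $\Lambda(a)=\bigoplus_j u^{a_j}\C[[u]]$ for
$a\in\Omega$, and $m$ sends a word to its content.

Consider the group of matrices in $\GL_\ell(\C[[u]])$ that are lower triangular
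modulo~$u$. Its orbits on $\cQ$ are the Schubert cells $\cQ_a\ni\Lambda(a)$.
The cell $\cQ_a$ is an affine space of dimension $d(a)$ on which $\C^*$ acts
with non-zero weights. If $\cQ_a$ lies in the boundary of $\cQ_b$, then
$d(a)<d(b)$ and $\kappa(b)\le\kappa(a)$. Thus the unions $\cQ_{\preceq a}$ and
$\cQ_{\prec a}$ are closed. Let $\cC_a$, $\cC_{\preceq a}$, and $\cC_{\prec a}$
be the preimages in $\cC$.

There is an equivariant isomorphism $\cC_a\cong\cQ_a\times\Phi_a$, where
$\Phi_a$ is the variety of $u$-stable complete flags in
$\Lambda_0/\Lambda(a)$. The cohomology of $\Phi_a$ is generated by the classes
$y_i$ \cite{Sp1,HS}. It follows that $H(\cC)\to H(\Phi_a)$ is surjective. It
also follows that the groups in the sequences
\begin{gather*}
0\to H_c(\cQ_a)\to H(\cQ_{\preceq a})\to H(\cQ_{\prec a})\to0,\\
0\to H_c(\cC_a)\to H(\cC_{\preceq a})\to H(\cC_{\prec a})\to0
\end{gather*}
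are even and free over $\C[s]$, and that the sequences are exact.

Extend the Thom class of $\cQ_a$ to a class on $\cQ$, and let $c_a$ be its
pull-back to $\cC$. For $a=a^0$ we take the class $1$. The value of $c_a$ at a
word depends only on the content, so $c_a$ is represented by a symmetric
polynomial. Property (i) is clear.

Let $f$ be as in (ii). By freeness and the localization theorem, $f$ restricts
to zero on $\cC_{\prec a}$. Its restriction to $\cC_{\preceq a}$ therefore lies
in $H_c(\cC_a)$, which is the product of the Thom class with $H(\Phi_a)$. Hence
$f-c_af'$ vanishes on $\cC_{\preceq a}$ for some $f'\in H(\cC)$. Now repeat the
argument with the successor of $a$.
\end{proof}

Let $W=\wed^k_{\C[s]}\Gamma^r$. This is the antisymmetric part of
$\Gamma^{\otimes k}\otimes(\C^r)^{\otimes k}$, so it is a direct summand of the
latter as a module over the symmetric polynomials. We have
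\[
W\subseteq W[s^{-1}]=\bigoplus_{a\in\Omega}W_a,\qquad
W_a=\C[s^{\pm1}]\otimes\bigotimes_{j=1}^\ell\wed^{a_j}\C^r,
\]
and a symmetric polynomial $c$ acts on $W_a$ by $c(a)$. By
Lemma~\ref{lem:cells},
\begin{equation}\label{eq:W}
\{w\in W\mid w_b=0\text{ for all }b\preceq a\}=\sum_{b\succ a}c_bW .
\end{equation}

The next corollary is needed in Section~\ref{sec:triangular}. Let
$N_k\subseteq\wed^kV$ be the sum of the images of $J,J^2,\dots$, each acting as
a derivation.

\begin{corollary}\label{cor:count}
$\dim\wed^kV/N_k\le\prod_{j=1}^\ell\binom{r}{a^0_j}$.
\end{corollary}

\begin{proof}
By \eqref{eq:W}, the module $W/\sum_{b\succ a^0}c_bW$ embeds in $W_{a^0}$. So it
is free over $\C[s]$, of rank $\prod_j\binom{r}{a^0_j}$. Now set $s=0$. Then
$W$ becomes $\wed^kV$, and the power sum $\sum_iy_i^j$ acts as the derivation
$J^j$. Each $c_b$ with $b\succ a^0$ has positive degree, so it lies in the
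ideal generated by the power sums. Thus $\wed^kV/N_k$ is a quotient of the
fiber of our free module.
\end{proof}

\subsection{Primary decomposition}
Let $X=(x_{ij})$, let $R$ be the quotient of $S$ by the entries of $X^\ell$,
and let $\tilde R$ be the quotient of $S[s]$ by the entries of $p(X)$. A
symmetric polynomial in the $y_i$, evaluated at the eigenvalues of $X$, gives
an element of $S[s]$, which we denote by the same letter.

We use Weyman's theorem \cite[Theorem~4.6]{W1} in the following form. The ideal
$\fp_\kappa$ is generated by the coefficients of $t^e$ in the minors of
$tI-X$ of size $k-m$, for $0\le m<k$ and
$e<\kappa_{m+1}+\kappa_{m+2}+\cdots$.

For $a\in\Omega$, let $Y_a\subseteq\A^1\times\C^{k\times k}$ be the closure of
the set of pairs $(s,X)$ such that $s\ne0$ and $X$ is diagonalizable, with the
eigenvalue $js$ occurring $a_j$ times. It is an irreducible cone of dimension
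$\dim O_{\kappa(a)}+1$.

\begin{lemma}\label{lem:weyman}
The ideal of $Y_a$ is generated by $\C[s]$-linear combinations of minors of
$X$, and $\C[Y_a]/\langle s\rangle=S/\fp_{\kappa(a)}$.
\end{lemma}

\begin{proof}
Let $\kappa=\kappa(a)$. On $Y_a$, each minor of $tI-X$ of size $k-m$ is
divisible by $\prod_j(t-js)^{\max(a_j-m,0)}$. This polynomial has degree
$\kappa_{m+1}+\kappa_{m+2}+\cdots$. Divide the generic minors by these
polynomials, and let $D$ be the quotient of $S[s]$ by the coefficients of the
remainders. These coefficients are homogeneous linear combinations of minors of
$X$, and at $s=0$ they are Weyman's generators. So $D/sD=S/\fp_\kappa$.

The surjection $D\to\C[Y_a]$ is an isomorphism modulo $s$, since $D/sD$ is a
domain of the same dimension as $\C[Y_a]/\langle s\rangle$. Since $s$ is a
non-zerodivisor on $\C[Y_a]$, the kernel equals $s$ times itself. Being graded,
it is zero.
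\end{proof}

\begin{theorem}\label{thm:filtration}
The ring $\tilde R$ is flat over $\C[s]$. For each admissible order, the ideals
$R_{\succeq a}=\sum_{b\succeq a}c_bR$ form a filtration of $R$ with
\[
R_{\succeq a}/R_{\succ a}\cong(S/\fp_{\kappa(a)})(-d(a))
\qquad\text{for all }a\in\Omega .
\]
\end{theorem}

\begin{proof}
Take $r=k$. The $k$-th exterior power of the map $\Gamma^k\to\tilde R^k$,
$t^ie_j\mapsto X^ie_j$, is a map $\psi:W\to\tilde R$. It is linear over the
symmetric polynomials, as one checks on power sums. Its image contains all
minors of $X$, since these are the maximal minors of $(I\mid X)$.

We claim that $w_a=0$ if $\psi(w)$ vanishes on $Y_a$. Let $(s,X)\in Y_a$ with
$s\ne0$, and let $\varpi_j$ be the projection of $\C^k$ onto the eigenspace of
$js$. The value of $\psi(w)$ at this point is the image of $w_a$ under
$\bigotimes_j\wed^{a_j}\varpi_j$. As $X$ varies, the tuple $(\ker\varpi_j)_j$
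ranges over a dense open subset of a product of Grassmannians. That product
spans its Segre--Pl\"ucker space, which proves the claim.

Define $\tilde R_{\succeq a}$ and $\tilde R_{\succ a}$ as for $R$. Let $f$ be
one of the generators in Lemma~\ref{lem:weyman}. Then $f=\psi(w)$ for some $w$,
and $w_a=0$ by the claim. Therefore $(c_aw)_b=0$ for all $b\preceq a$, and
\eqref{eq:W} gives $c_af\in\tilde R_{\succ a}$. So multiplication by $c_a$
induces a surjection
\[
\C[Y_a](-d(a))\longrightarrow\tilde R_{\succeq a}/\tilde R_{\succ a}.
\]
It is injective, because restriction to $Y_a$ kills $\tilde R_{\succ a}$ and
sends $c_a$ to $c_a(a)\ne0$. All quotients of the filtration are thus flat over
$\C[s]$. Hence $\tilde R$ is flat, and the filtration specializes at $s=0$ to
the one in the statement.
\end{proof}

The \emph{multiplicity} of an associated prime $\fp$ of $R$ is the length of the
largest submodule of finite length in $R_\fp$.

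\begin{corollary}\label{cor:primary}
The associated primes of $R$ are the $\fp_\kappa$, where $\kappa$ runs over all
partitions of $k$ with $\kappa_1\le\ell$. The multiplicity of $\fp_\kappa$ is
the number $m_\kappa$ in \eqref{eq:mult}. The ring $R$ is sequentially
Cohen--Macaulay, and its Hilbert series is
\[
H_R(q)=\sum_{a\in\Omega}q^{d(a)}H_{S/\fp_{\kappa(a)}}(q).
\]
\end{corollary}

\begin{proof}
The filtration gives the Hilbert series and shows that there are no other
associated primes. Fix $\kappa$ with $\kappa_1\le\ell$. Choose an admissible
order in which the $a$ with $\kappa(a)\le\kappa$ come last, and let $N$ be the
corresponding ideal of the filtration. Then $N_{\fp_\kappa}$ has finite length,
equal to the number of $a$ with $\kappa(a)=\kappa$. This number is $m_\kappa$.
On the other hand, $\fp_\kappa$ is not associated to $R/N$. This proves the
first two statements.

Finally, order $\Omega$ by decreasing $\dim O_{\kappa(a)}$, breaking ties by
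$d(a)$. Each $S/\fp_\kappa$ is Cohen--Macaulay \cite{KP}. Grouping the
quotients of equal dimension shows that $R$ is sequentially Cohen--Macaulay.
\end{proof}

\begin{corollary}\label{cor:grassmannian}
The eigenscheme $E_k(J)$ has one primary component for each partition $\kappa$
of $k$ with at most $r$ parts, all of size at most $\ell$. The component is
supported on the closure of the locus where $J$ has Jordan type $\kappa$ on
$V/K$. It has dimension $kr-\sum_j(\kappa'_j)^2$ and multiplicity $m_\kappa$.
The Hilbert polynomial of $E_k(J)$ in the Pl\"ucker embedding is
\[
m\longmapsto\sum_{a\in\Omega}\ \prod_{j=1}^\ell
\dim\mathbb S_{(m^{a_j})}\C^r .
\]
\end{corollary}

\begin{proof}
The maps in Proposition~\ref{prop:local} are smooth, and their non-empty fibers
are irreducible. So associated points and multiplicities correspond under them.
The same proposition holds for multiplication by $t$ on $\Gamma^r$, with
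$\Spec\tilde R$ in place of $M_{k,\ell}$. Hence the eigenschemes of this family
of matrices form a flat family over $\C[s]$. The fiber at $s=1$ is the disjoint
union, over $a\in\Omega$, of the products of the Grassmannians of
$a_j$-dimensional quotients of $\C^r$.
\end{proof}

\section{Hodge modules on the flag variety}\label{sec:hodge}
This section constructs the sheaf that will turn out to be the structure sheaf
of the Springer fiber, and proves the vanishing results used to identify it.

\subsection{Construction}
Let $\cF=\Fl_n$ and $\fg=\mathfrak{gl}(V)$. Let $\pi_k:\cF\to\Fl_k$ be the
projection, and let $\varphi_i$ be the $\P^1$-bundle that forgets $K_i$. For
$\mu\in\Z^n$ put $L_\mu=\bigotimes_iL_i^{\mu_i}$. Let $e_1,\dots,e_n$ be the
standard basis of $\Z^n$, and put
\[
\alpha_i=e_i-e_{i+1},\qquad \omega_k=e_1+\dots+e_k,\qquad
\rho=\bigl(\tfrac{n+1}2-i\bigr)_{i=1}^n .
\]
Let $\sigma_i$ be the transposition of the entries $i$ and $i+1$. We have
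$H^0(\cF,L_\mu)=\mathbb S_\mu V$ for each partition $\mu$, and the relative
tangent bundle of $\varphi_i$ is $L_{\alpha_i}$. The trace form identifies
$T^*\cF$ with the subscheme of $\cF\times\fg$ whose fiber over a nilpotent $A$
is $F_n(A)$.

For $\eta\in\Q^n$, let $\cD_\eta$ be the sheaf of twisted differential operators
on the formal line bundle $L_{\eta-\rho}$. We use Saito's mixed Hodge modules
\cite{Sa1,Sa2}, in the twisted form described in \cite[Section~2]{DV}. A Hodge
$\cD_\eta$-module $\cM$ has a good filtration $F_\bullet\cM$, and $\gr\cM$ is a
coherent sheaf on $T^*\cF$. We need the following facts.
\begin{itemize}
\item[(H1)] Hodge modules are preserved by smooth pull-back and by external
product, with the evident filtrations. The filtered direct image under a
projective morphism is strict and underlies the Hodge direct image. The
filtration of an irreducible module is unique up to a shift.
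\item[(H2)] The dual $\mathbb D\cM$ is a Hodge $\cD_{-\eta}$-module. The
Grothendieck dual of $\gr\cM$ is $\gr\mathbb D\cM$, up to a shift and
multiplication by $-1$ on the fibers of $T^*\cF$
(\cite[Lemme~5.1.13]{Sa1}; see \cite[Section~1.4]{DM}).
\item[(H3)] If $\eta_1\ge\dots\ge\eta_n$, then $H^i(\cF,F_q\cM)=0$ for all
$i>0$ and all $q$ \cite[Theorem~1.3]{DV}.
\end{itemize}

Let $P\subseteq\GL(V)$ be the stabilizer of the subspaces $V_j=\ker J^j$, and
let $\fu$ be the nilradical of its Lie algebra. The $P$-orbits $\cF_c$ on $\cF$
are indexed by the words $c\in\{1,\dots,\ell\}^n$ in which each letter occurs
$r$ times. On $\cF_c$, the bundle $L_i$ is a subquotient of
$V_{c_i}/V_{c_i-1}$. In particular, $\bigotimes_{c_i=j}L_i$ is trivial on
$\cF_c$ for each $j$.

Fix distinct classes $\theta_1,\dots,\theta_\ell\in\Q/\Z$. Let $\Theta$ be the
set of $\eta\in\Q^n$ that have exactly $r$ entries in each of these classes.
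Each $\eta\in\Theta$ determines a word $c$ by $\eta_i\in\theta_{c_i}$. The
trivializations just mentioned give a twisted local system of rank one on
$\cF_c$. It is equivariant for $P$, twisted by the character
$\sum_j(\theta_j-\rho_1)\tr_{V_j/V_{j-1}}$ of the Lie algebra, where integral
characters are disregarded. No other orbit carries such a local system, and the
stabilizers are connected. Hence its intermediate extension $\cM_\eta$ is the
only irreducible $\cD_\eta$-module with this equivariance. It is a Hodge
module, and we put
\[
\cG_\eta=\gr\cM_\eta .
\]
For $\mu\in\Z^n$ we have $\cG_{\eta+\mu}=\cG_\eta\otimes L_\mu$. The dual of
$\cM_\eta$ is the module $\cM_{-\eta}$ attached to the classes $-\theta_j$.

The group $P$ preserves the Hodge filtration, so the symbols of its Lie algebra
annihilate $\cG_\eta$. Thus $\cG_\eta$ is a $P$-equivariant coherent sheaf on
the scheme $T^*\cF\cap(\cF\times\fu)$. When we take direct images, we regard it
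as a sheaf on $\cF$. As such it is a direct sum of coherent sheaves.

\subsection{Vanishing}
The following lemma compares the weights $\eta$ and $\sigma_i\eta$.

\begin{lemma}\label{lem:swap}
Let $\eta\in\Theta$, let $\varphi=\varphi_i$, and let
$\delta=\eta_{i+1}-\eta_i$.
\begin{itemize}
\item[(i)] If $\delta=0$, then $R\varphi_*\cG_\eta=0$.
\item[(ii)] If $\delta$ is a positive integer, then
$R\varphi_*\cG_\eta\cong R\varphi_*\cG_{\sigma_i\eta}[-1]$.
\item[(iii)] If $\delta$ is positive and not an integer, then there is a
morphism $R\varphi_*\cG_\eta\to R\varphi_*\cG_{\sigma_i\eta}$ whose cone is an
iterated extension of shifts of the complexes
$R\varphi_*\cG_{\eta+e\alpha_i}$, for integers $0<e<\delta$. In particular, it
is an isomorphism if $\delta<1$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_i$, so that $\sigma_i\eta=\eta+\delta\alpha$. If $\delta$
is an integer, then $c_i=c_{i+1}$ and $\cF_c$ is a union of fibers of
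$\varphi$. So $\cM_\eta$ is a smooth pull-back, tensored with a line bundle of
degree $-\delta-1$ on the fibers. Statements (i) and (ii) follow from the
projection formula and relative Serre duality.

For (iii), let $\pr_1$ and $\pr_2$ be the projections of the fiber product of
$\varphi$ with itself. The diagonal $\Delta$ is the zero locus of the natural
section $f$ of $L_{i+1}^{-1}\boxtimes L_i$. Put $\gamma=\delta-1$ and
$m=\lceil\gamma\rceil=\lfloor\delta\rfloor\ge0$. Consider the twisted Hodge
module $\cK=\cO(*\Delta)f^\gamma$. Its Hodge filtration is
\[
F_q\cK=\cO((q+m)\Delta)f^\gamma\quad(q\ge0),\qquad F_{-1}\cK=0.
\]
Near $\Delta$, the map $(\pr_1,f)$ is \'etale, and $\cN=\pr_1^*\cM_\eta\otimes\cK$
is the pull-back of an external product. Hence $\cN$ is a twisted Hodge module
with $\gr\cN=\pr_1^*\cG_\eta\otimes\gr\cK$.

The twist of $\cN$ has degree $-\delta-1+\gamma=-2$ on the fibers of $\pr_2$.
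So $\cN$ is a right module along these fibers, and it has a direct image
\begin{equation}\label{eq:spencer}
R\pr_{2*}\bigl[\cN\otimes\pr_1^*L_\alpha\longrightarrow\cN\bigr],
\end{equation}
where the complex is in degrees $-1$ and $0$. Its twist is
$\eta-\rho+(\gamma+1)\alpha=\sigma_i\eta-\rho$. This is the intertwining
functor of Beilinson and Bernstein applied to $\cM_\eta$. For non-integral
$\delta$, that functor is an exact equivalence of the abelian categories of
modules \cite{BB2}, \cite[Chapter~3]{Mi}, and it commutes with the action of
$\GL(V)$. Hence \eqref{eq:spencer} is irreducible with the same twisted
$P$-equivariance, so it is $\cM_{\sigma_i\eta}$. By (H1), the associated graded
of \eqref{eq:spencer} computes $\cG_{\sigma_i\eta}$.

We now apply $R\varphi_*$ and use $\varphi\pr_2=\varphi\pr_1$. The sheaf
$\gr\cK$ is flat with respect to $\pr_1$ and has no higher direct images. With
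$\cK'=\pr_{1*}\gr\cK$ we obtain
\[
R\varphi_*\cG_{\sigma_i\eta}\cong R\varphi_*C,\qquad
C=\bigl[\cG_\eta\otimes\cK'\otimes L_\alpha\longrightarrow
\cG_\eta\otimes\cK'\bigr].
\]
Filter $\cK'$ by the order of the pole along $\Delta$. Then
$\cK'_{\le e}/\cK'_{\le e-1}=L_\alpha^e$ for $e\ge0$. The differential of $C$ is
the sum of the actions of the symbol of a vertical vector field on the two
factors. The action on $\cG_\eta$ does not change the pole order. The action on
$\cK'$ kills $\cK'_{\le m-1}$. For $e\ge m$ it induces an isomorphism from pole
order $e$ to pole order $e+1$, because $\gamma-e\ne0$.

The subcomplexes
\[
C_e=\bigl[\cG_\eta\otimes\cK'_{\le e-1}\otimes L_\alpha\longrightarrow
\cG_\eta\otimes\cK'_{\le e}\bigr]
\]
exhaust $C$, and $C_0=\cG_\eta$. For $e\ge1$, both terms of $C_e/C_{e-1}$ equal
$\cG_{\eta+e\alpha}$, and the differential is an isomorphism when $e>m$. This
proves (iii).
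\end{proof}

A sequence of rational numbers is \emph{nearly decreasing} if
$\eta_i-\eta_j>-1$ for all $i<j$. The \emph{$k$-tail} of $\eta$ is
$(\eta_{k+1},\dots,\eta_n)$.

\begin{lemma}\label{lem:vanishing}
Let $\eta\in\Theta$. If $\eta$ is nearly decreasing, then
$H^i(\cF,\cG_\eta)=0$ for $i>0$. If the $k$-tail of $\eta$ is nearly
decreasing, then $R^i\pi_{k*}\cG_\eta=0$ for $i>0$.
\end{lemma}

\begin{proof}
Suppose that $\eta$ is nearly decreasing and $\eta_i<\eta_{i+1}$. Then
$\sigma_i\eta$ is nearly decreasing and has fewer inversions. By
Lemma~\ref{lem:swap}(iii), the sheaves $\cG_\eta$ and $\cG_{\sigma_i\eta}$ have
the same cohomology. The first statement therefore follows from (H3).

For the second, let $\mu=\omega_1+\dots+\omega_k$. The bundle $L_\mu$ comes from
an ample bundle on $\Fl_k$, and $\eta+m\mu$ is nearly decreasing for large $m$.
Apply the first statement and Serre's theorems to each coherent summand of
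$\cG_\eta$.
\end{proof}

\begin{lemma}\label{lem:generation}
Let $\eta\in\Theta$ be strictly decreasing.
\begin{itemize}
\item[(i)] For each partition $\mu$ with at most $n$ parts, the multiplication
map $\mathbb S_\mu V\otimes H^0(\cG_\eta)\to H^0(\cG_{\eta+\mu})$ is
surjective.
\item[(ii)] For each $k$, the $\cO_{\Fl_k}$-module $\pi_{k*}\cG_\eta$ is
globally generated.
\item[(iii)] The generic rank of $H^0(\cG_\eta)$ over $\C[\fu]$ is
$\prod_j\dim V^{(j)}$. Here $V^{(j)}$ is the irreducible finite-dimensional
$\mathfrak{gl}_r$-module whose infinitesimal character consists of the entries
of $\eta$ in the class $\theta_j$.
\end{itemize}
\end{lemma}

\begin{proof}
The kernel of $\wed^kV\otimes\cO\to L_{\omega_k}$ has a filtration with
quotients $L_\varepsilon$, where $\varepsilon\in\{0,1\}^n$. Each
$\eta+\varepsilon$ is nearly decreasing. So Lemma~\ref{lem:vanishing} gives (i)
for $\mu=\omega_k$, and the general case follows by iteration. Statement (ii)
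follows by applying (i) to each coherent summand, with $L_\mu$ a large power of
an ample bundle on $\Fl_k$.

By the localization theorem \cite{BB1}, $H^0(\cM_\eta)$ is an irreducible
$\fg$-module with infinitesimal character $\eta$. By equivariance, it is a
quotient of a generalized Verma module, induced from an irreducible
finite-dimensional module $V'$ of the Lie algebra of $P$. The infinitesimal
character of $V'$ is a permutation of $\eta$ whose $j$-th block lies in
$\theta_j$. This determines $V'$, and $\dim V'=\prod_j\dim V^{(j)}$. The same
reasoning applies to each composition factor of the generalized Verma module,
so that module is irreducible. Its standard filtration has associated graded
module $\C[\fu]\otimes V'$. By (H3), $H^0(\cG_\eta)$ is the associated graded
module for another good filtration. The two have the same generic rank.
\end{proof}

From now on we take
\[
\theta_j=-j/\ell,\qquad \lambda=(-1/\ell,\,-2/\ell,\,\dots,\,-n/\ell)\in\Theta .
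\]

\begin{proposition}\label{prop:cm}
For each $k$, the sheaf $\pi_{k*}\cG_\lambda$ on $\Fl_k\times\fu$ is
Cohen--Macaulay.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:vanishing}, $R\pi_{k*}\cG_\lambda=\pi_{k*}\cG_\lambda$. By
(H2) and Grothendieck duality, it suffices to show that
$R\pi_{k*}\cG_{-\lambda}$ has only one non-zero cohomology sheaf. Here we work
with the classes $-\theta_j$.

Let $\Xi$ be the set of weights $\eta$ for these classes that have the same
first $k$ entries and the same sum as $-\lambda$. For $i>k$, it is stable under
$\sigma_i$ and under adding $\alpha_i$. The $k$-tail of $-\lambda$ consists of
consecutive elements of $\frac1\ell\Z$. Among sets of distinct elements of
$\frac1\ell\Z$ with given size and sum, consecutive ones have the least sum of
squares. Hence, if $\eta\in\Xi$ has Euclidean norm $|\eta|<|\lambda|$, then the
$k$-tail of $\eta$ has a repeated entry.

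We claim that $R\pi_{k*}\cG_\eta=0$ for such $\eta$, and argue by induction on
$|\eta|^2$. The weights $\eta+e\alpha_i$ in Lemma~\ref{lem:swap}(iii) have
smaller norm than $\eta$. By that lemma and the induction hypothesis, we may
sort the $k$-tail of $\eta$ into decreasing order, at the cost of shifting
$R\pi_{k*}\cG_\eta$. Two equal entries are then adjacent, and
Lemma~\ref{lem:swap}(i) proves the claim.

By the claim, the same sorting can be applied to $-\lambda$. It shows that
$R\pi_{k*}\cG_{-\lambda}$ is a shift of $R\pi_{k*}\cG_\eta$ for some $\eta$ with
decreasing $k$-tail. This is a sheaf by Lemma~\ref{lem:vanishing}.
\end{proof}

\section{Ideals of powers of a triangular matrix}\label{sec:triangular}
We now restrict $\cG_\lambda$ to the fiber over $J$ and compute its equations.
For a partition $\mu$ and $1\le j\le\ell$, write
$\mu^{(j)}=(\mu_j,\mu_{j+\ell},\mu_{j+2\ell},\dots)$.

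\subsection{Equations of the Hodge sheaf}
The centralizer of $J$ lies in $P$ and has dimension $\ell r^2$, which equals
$\dim P-\dim\fu$. So the $P$-orbit of $J$ is open in $\fu$. By equivariance,
$\cG_\eta$ and all its higher direct images are flat over this orbit.
Restriction to the fiber over $J$ therefore commutes with direct images and
preserves the Cohen--Macaulay property.

By Lemma~\ref{lem:generation}, the restriction of $\cG_\lambda$ to
$\cF\times\{J\}$ is globally generated and has a one-dimensional space of
sections. Hence it is the structure sheaf of a closed subscheme
\[
Z\subseteq F_n(J).
\]
Likewise, $\pi_{k*}\cO_Z$ is generated by the section $1$. Thus
$R\pi_{k*}\cO_Z=\cO_{Z_k}$, where $Z_k\subseteq F_k(J)$ is the scheme-theoretic
image of $Z$. The results of Section~\ref{sec:hodge} give the following.
\begin{itemize}
\item[(Z1)] Each $Z_k$ is Cohen--Macaulay.
\item[(Z2)] For $\varepsilon\in\{0,1\}^n$, the sheaf $\cO_Z\otimes L_\varepsilon$
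has no higher cohomology and no higher direct images under $\pi_k$.
\item[(Z3)] For each partition $\mu$ with at most $n$ parts, $L_\mu$ has no
higher cohomology on $Z$. The map $\mathbb S_\mu V\to H^0(Z,L_\mu)$ is
surjective, and $h^0(Z,L_\mu)=\prod_j\dim\mathbb S_{\mu^{(j)}}\C^r$.
\end{itemize}

\begin{lemma}\label{lem:linear}
If a Pl\"ucker form $v\in\wed^kV=H^0(\Fl_k,L_{\omega_k})$ vanishes on $Z_k$, then
it vanishes on $F_k(J)$.
\end{lemma}

\begin{proof}
On $F_k(J)$, the map $\wed^kV\otimes\cO\to\det(V/K_k)$ turns the derivation
$J^j$ into multiplication by the trace of $J^j$ on $V/K_k$. This trace is zero,
since $J$ is strictly triangular there. So the subspace $N_k$ of
Corollary~\ref{cor:count} vanishes on $F_k(J)$, and hence on $Z_k$. By (Z3), we
get a surjection from $\wed^kV/N_k$ onto a space of dimension
$\prod_j\binom{r}{a^0_j}$. By Corollary~\ref{cor:count} it is an isomorphism.
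Thus $v\in N_k$.
\end{proof}

\begin{lemma}\label{lem:tail}
For $j>k$, the sheaf $\pi_{k*}(\cO_Z\otimes L_{\omega_k+e_j})$ is globally
generated.
\end{lemma}

\begin{proof}
The weight $\eta=\lambda+\omega_k+e_j$ is nearly decreasing. By
Lemma~\ref{lem:swap}(iii), sorting its $k$-tail does not change
$\pi_{k*}\cG_\eta$. If the sorted tail has a repeated entry, then this sheaf is
zero. Otherwise the whole sorted weight is strictly decreasing, because all
entries of the tail are at most $\lambda_{k+1}+1<\lambda_k+1$. In that case
Lemma~\ref{lem:generation}(ii) applies. Global generation passes to the fiber
over $J$.
\end{proof}

\begin{proposition}\label{prop:equality}
$Z_k=F_k(J)$ for all $k$.
\end{proposition}

\begin{proof}
Both schemes are a reduced point for $k=0$. Assume that they agree for some
$k<n$. The map $q:\Fl_{k+1}\to\Fl_k$ is the bundle of one-dimensional quotients
of $K_k$, and
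\[
Z_{k+1}\subseteq F_{k+1}(J)\subseteq q^{-1}(Z_k).
\]
We use Beilinson's resolution of the diagonal for $q$ \cite{Be}. It is the
Koszul complex with terms $\wed^iK_{k+1}\boxtimes L_{k+1}^{-i}$. On $\cF$, the
bundle $\wed^iK_{k+1}$ is filtered by bundles $L_\varepsilon$ with
$\varepsilon\in\{0,1\}^n$. By (Z2), the sheaves
$\cO_{Z_{k+1}}\otimes\wed^iK_{k+1}$ therefore have no higher direct images
under $q$. The resolution yields an exact sequence
\[
q^*\cE\otimes L_{k+1}^{-1}\longrightarrow\cO_{q^{-1}(Z_k)}\longrightarrow
\cO_{Z_{k+1}}\longrightarrow0,
\]
where $\cE=\pi_{k*}(\cO_Z\otimes K_{k+1})\subseteq\cO_{Z_k}\otimes K_k$. The
first map is induced by $K_k\to L_{k+1}$.

By (Z2), the sheaf $\cE\otimes L_{\omega_k}$ has a filtration whose quotients
are the sheaves $\pi_{k*}(\cO_Z\otimes L_{\omega_k+e_j})$ for $j\ge k+2$, and
these have no higher cohomology. They are globally generated by
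Lemma~\ref{lem:tail}, so $\cE\otimes L_{\omega_k}$ is globally generated as
well. Hence $Z_{k+1}$ is cut out in $q^{-1}(Z_k)$ by sections of
$L_{\omega_{k+1}}$ that come from $H^0(Z_k,K_k\otimes L_{\omega_k})$.

The kernel of the natural surjection
$\wed^{k+1}V\otimes\cO\to K_k\otimes L_{\omega_k}$ is again filtered by bundles
$L_\varepsilon$. By (Z2) and the equality $H^0(\cO_Z)=\C$, each of our sections
lifts to $\wed^{k+1}V$. So $Z_{k+1}$ is cut out in $q^{-1}(Z_k)$ by Pl\"ucker
forms. These vanish on $F_{k+1}(J)$ by Lemma~\ref{lem:linear}.
\end{proof}

\subsection{Cohen--Macaulayness}
Let $J_s$ be the matrix of multiplication by $t$ on $\Gamma^r$, so that
$J_0=J$. Let $c_i\in\{1,\dots,\ell\}$ be congruent to $i$ modulo $\ell$. For
$s\ne0$, let $F_k^s\subseteq\Fl_k$ be the variety of flags with
$(J_s-c_is)K_{i-1}\subseteq K_i$ for all $i\le k$. It is a product of $\ell$ flag
varieties, one for each eigenspace of $J_s$.

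\begin{theorem}\label{thm:flags}
The scheme $F_k(J)$ is Cohen--Macaulay, and it is the flat limit of $F_k^s$ as
$s\to0$. For each partition $\mu$ with at most $k$ parts, $L_\mu$ has no higher
cohomology on $F_k(J)$, and
\[
h^0(F_k(J),L_\mu)=\prod_{j=1}^\ell\dim\mathbb S_{\mu^{(j)}}\C^r .
\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:equality}, (Z1), and (Z3) give everything except the
statement about the limit. The limit is contained in $F_k(J)$, because the
defining conditions of $F_k^s$ are closed. By the Borel--Weil theorem, $F_k^s$
has the same Hilbert polynomial as $F_k(J)$. So the containment is an equality.
\end{proof}

\begin{theorem}\label{thm:main}
For all $k$ and $\ell$, the entries of the $\ell$-th power of the generic
strictly upper triangular $k\times k$ matrix generate a Cohen--Macaulay ideal.
Its codimension is the number of pairs $i<j$ with $\ell\mid j-i$. The scheme
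$T_{k,\ell}$ is a flat degeneration of an affine space. If $x_{ij}$ is given the
degree $z_i/z_j$, then the Hilbert series of $T_{k,\ell}$ is
\[
\prod_{i<j,\ \ell\,\nmid\,j-i}\frac1{1-z_i/z_j}.
\]
\end{theorem}

\begin{proof}
Choose $r\ge k$. By Proposition~\ref{prop:local}, the scheme $U^+$ is smooth and
surjective over both $F_k(J)$ and $T_{k,\ell}$. So $T_{k,\ell}$ is
Cohen--Macaulay by Theorem~\ref{thm:flags}.

For $s\ne0$, let $T^s$ be the variety of diagonalizable upper triangular
matrices with diagonal $(c_ks,\dots,c_1s)$. The construction in
Proposition~\ref{prop:local} applies to the whole family $J_s$ and relates
$F_k^s$ to $T^s$. Scheme-theoretic closure commutes with smooth pull-back.
Therefore Theorem~\ref{thm:flags} shows that $T_{k,\ell}$ is the flat limit of
$T^s$.

The variety $T^s$ is the conjugacy class of a diagonal matrix under the
unipotent upper triangular group. It is isomorphic, equivariantly for the
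diagonal torus, to the affine space with coordinates $x_{ij}$, where $i<j$ and
$\ell\nmid j-i$. This gives the codimension. Each weight space of the
coordinate ring of the flat family is a finitely generated free $\C[s]$-module.
This gives the Hilbert series.
\end{proof}

\begin{example}
The ideal of $T_{5,3}$ is generated by $f_1=x_{12}x_{23}x_{34}$,
$f_2=x_{23}x_{34}x_{45}$, and
\[
f_3=x_{12}x_{23}x_{35}+x_{12}x_{24}x_{45}+x_{13}x_{34}x_{45}.
\]
The pairs with $3\mid j-i$ are $(1,4)$ and $(2,5)$, so the codimension is two.
The Hilbert--Burch matrix is given by the relations $x_{45}f_1=x_{12}f_2$ and
\[
x_{23}x_{34}f_3=(x_{23}x_{35}+x_{24}x_{45})f_1+x_{13}x_{34}f_2 .
\]
The numerator of the Hilbert series is $(1-z_1/z_4)(1-z_2/z_5)$, although the
ideal is not a complete intersection.
\end{example}

Let $\fn$ be the space of strictly upper triangular $k\times k$ matrices.

\begin{corollary}\label{cor:springer}
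Let $\kappa=(\ell,\dots,\ell,e)$ be a partition of $k$ with $0\le e<\ell$.
\begin{itemize}
\item[(i)] The scheme-theoretic intersection $\overline{O_\kappa}\cap\fn$ is
Cohen--Macaulay.
\item[(ii)] The scheme-theoretic Springer fiber of a matrix of Jordan type
$\kappa$ is Cohen--Macaulay.
\item[(iii)] The scheme $T_{k,\ell}$ is reduced if and only if each of its
irreducible components contains a dense $B_k$-orbit. In particular, $T_{k,2}$
is reduced.
\end{itemize}
\end{corollary}

\begin{proof}
We have $\kappa=\kappa(a^0)$. The first quotient in
Theorem~\ref{thm:filtration} shows that $\fp_\kappa$ is generated by the entries
of $X^\ell$ and by invariants of positive degree, as is also known from
\cite{W2}. The invariants vanish on $\fn$. So
$\overline{O_\kappa}\cap\fn=T_{k,\ell}$, which proves (i).

The preimage of $O_\kappa$ under the Springer resolution is a homogeneous bundle
over the flag variety with fiber $O_\kappa\cap\fn$. It is also a homogeneous
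bundle over $O_\kappa$, with the Springer fiber as fiber. This proves (ii).

By Theorem~\ref{thm:main}, $T_{k,\ell}$ has pure dimension
$\frac12\dim O_\kappa$, and it is reduced if and only if it is generically
reduced. Since $\dim(O_\nu\cap\fn)=\frac12\dim O_\nu$ for every $\nu$
\cite{Sp2}, all generic points lie in $O_\kappa$. The tangent space at
$A\in O_\kappa\cap\fn$ is $[\mathfrak{gl}_k,A]\cap\fn$. For the symplectic form
on $O_\kappa$, this is the orthogonal complement of the tangent space of the
orbit $B_k\cdot A$. Hence $T_{k,\ell}$ is smooth at $A$ if and only if that
orbit has dimension $\frac12\dim O_\kappa$. For $\ell=2$ there are only finitely
many orbits \cite{Me}, so each component contains a dense one.
\end{proof}

\begin{remark}
The construction in Section~\ref{sec:hodge} has an analogue for every Jordan
type. The equality of the block sizes matters in Lemma~\ref{lem:linear}, where
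the dimension of a space of sections of the Hodge sheaf agrees with the bound
in Corollary~\ref{cor:count}. We do not know whether every scheme-theoretic
Springer fiber is Cohen--Macaulay.
\end{remark}

\end{document}
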